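# More Servers Only Add: Nonclairvoyant $k$-Server with Delay and Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-server problem with delay or deadlines for nonclairvoyant algorithms, which see the delay a request has accumulated but not its future delay. Nearly tight bounds were known for uniform metrics and for a single server. We settle the deterministic problem for any number of servers on general metrics. Our algorithm combines a threshold rule with the work function. It is $O(k+\min\{\sqrt n,\Delta\})$-competitive on every metric with $n$ points and aspect ratio $\Delta$.

The same analysis applies to deadlines. For both variants, a matching lower bound holds on weighted stars, so the result is also tight for weighted paging. Thus the cost of managing $k$ servers and the cost of not knowing future delays add up rather than multiply.

## 1 Introduction

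In the $k$-server problem [14], an online algorithm moves $k$ servers through a metric space to visit requested points, and pays for the distance traveled. Paging is the case of a uniform metric, and weighted paging is the case of a star. The optimal deterministic competitive ratio is $\Theta(k)$ on every metric with more than $k$ points [11, 14].

Azar et al. [1] allowed requests to wait at a cost, so that one trip can serve many of them. Most algorithms for this problem are *clairvoyant*: they learn the entire delay function of a request when it arrives. Often, however, urgency becomes apparent only while a request is waiting.

Two special cases of the nonclairvoyant problem are well understood. For uniform metrics, Melnyk, Thelen and Wang [15] give a $(2k+2)$-competitive threshold algorithm, against a lower bound of $2k+1$ [12]. For one server on $n$ points, Touitou [19] gives an $O(\sqrt n\log n)$-competitive algorithm, against a lower bound of $\Omega(\sqrt n)$ [1]. For several servers on a general metric, we know of no published nonclairvoyant bound beyond the $O(k\Delta)$ obtained by treating the metric as uniform. The following instance, adapted from [1], shows that triggering each point separately does not suffice.

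**Example.** Take a star with $k$ heavy leaves at distance $h=n-k$ from the center and $h$ light leaves at distance $1$. The servers start on the heavy leaves. At time $0$, each light leaf receives a request, and the deadlines are $1,\dots,h$. Half a time unit after each deadline, all heavy leaves are requested with immediate deadlines. An algorithm that moves to a point only when a deadline expires there must refill a heavy leaf $h$ times, and pays at least $h^2$. One tour at time $0$ serves all light requests for $4h$.

An algorithm must therefore serve some requests early, without knowing which ones are urgent. It must also decide where to keep its servers. These decisions interact, because a request that the optimum served long ago can mislead a $k$-server algorithm into many moves. One might thus expect a ratio near $k\sqrt n$.

**Our results.** We show that the two difficulties only add up. Table 1 compares the bounds.

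**Theorem 1.1.** *On every metric space with $n>k$ points and aspect ratio $\Delta$, there is a deterministic nonclairvoyant algorithm for $k$-server with delay that is strictly $O(k+\min\{\sqrt n,\Delta\})$-competitive.*

The same bound holds for deadlines (Theorem 4.1). For $k\ge\min\{\sqrt n,\Delta\}$, the ratio is $O(k)$, which is optimal even among clairvoyant algorithms. A direct extension of known constructions shows that the bound is tight for all parameters.

**Theorem 1.2.** *For all $n>k\ge1$ and $\Delta\ge1$, there is a weighted star with $n$ points and aspect ratio at most $\Delta$ on which every deterministic nonclairvoyant algorithm has competitive ratio $\Omega(k+\min\{\sqrt n,\Delta\})$. This holds for delay and for deadlines.*

| Metric | Servers | Lower bound | Upper bound |
|---|---|---|---|
| uniform | any $k$ | $2k+1$ [12] | $2k+2$ [15] |
| general | $k=1$ | $\Omega(\sqrt n)$ [1] | $O(\sqrt n\log n)$ [19] |
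| general | any $k$ | $\boldsymbol{\Omega(k+\min\{\sqrt n,\Delta\})}$ | $\boldsymbol{O(k+\min\{\sqrt n,\Delta\})}$ |

*Table 1: Deterministic nonclairvoyant bounds for service with delay. The bold bounds are proved here and also hold for deadlines.*

Our analysis builds on the *payment windows* of [15]. There, each threshold-triggered fetch has a window that contains the arrivals of the requests it serves. The optimum either holds the page at the end of the window, gave it up during the window, or never held it. A potential, the offline movement and the offline delay pay for these three cases.

On a general metric, the second case may cost the optimum only a $1/\sqrt n$ fraction of our payment. We cannot afford to let each such payment raise the potential by $k$ times its size, as it may in [15]. Two ideas avoid this.

- Only some payments influence where the servers rest. We select them so that nearby ones have disjoint windows. They then form a classical $k$-server instance whose optimum is $O(\mathrm{OPT})$.
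- The threshold of a point is its *extended cost* in that instance. This threshold changes by a constant factor in every window, whether or not the payment is selected. We bound its total variation along the offline trajectories by $O(k)\cdot\mathrm{OPT}$.

**Related work.** In the clairvoyant model, Azar et al. [1] give a randomized $O(k\log^5 n)$-competitive algorithm. Touitou [18] gives a deterministic $O(\log n)$-competitive algorithm for one server. His charging to disjoint regions of space and time is the model for our Lemma 3.6. With randomization, the ratio is polylogarithmic in $n$ and $\Delta$ for deadlines [9], and $O(\log k)$ for weighted paging with delay [3, 16].

Without clairvoyance, one server on equally spaced points of a line admits ratio $O(\log n)$ [2]. The $\Omega(\sqrt n)$ lower bound also holds for randomized algorithms [13]. Ezra et al. [8] solve nonclairvoyant aggregation problems by fixing a partition of the points and serving each part as a whole. We do the same at every distance scale. The algorithm of [19] is also $O(\sqrt m\log m)$-competitive on $m$ requests, a bound we do not improve.

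The extended cost is due to Chrobak and Larmore [5], and the duality lemma to Koutsoupias and Papadimitriou [11]. Koutsoupias [10] evaluated the resulting potential at the offline servers. We move servers by a generalized work function rule, as in [4]. The recent proof of the $k$-server conjecture [7] is not needed.

## 2 Model and notation

Let $(V,d)$ be a metric space with $n>k$ points, known to the algorithm. Its smallest positive distance is $\delta$, and its aspect ratio is $\Delta=\operatorname{diam}(V)/\delta$. A *configuration* is a multiset of $k$ points. We write $d(X,Y)$ for the cost of a cheapest perfect matching between two configurations, and $d(v,X)=\min_{x\in X}d(v,x)$. All algorithms start in the configuration $X_0$. A *move* takes one server from a point $u$ to a point $v$, costs $d(u,v)$, and takes no time.

An instance consists of finitely many requests. Each has a point, an arrival time, and a delay function that is continuous, nondecreasing, unbounded and zero at arrival. A request is *pending* from its arrival until a server is at its point, and accumulates delay during that time. An algorithm pays for its moves and for all delay. It is *nonclairvoyant* if it acts only on past arrivals and on the delay functions up to the present.

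An algorithm is *$c$-competitive* if $\mathrm{ALG}\le c\cdot\mathrm{OPT}+c'$ on all instances, for some constant $c'$. It is *strictly* so if $c'=0$. We fix an optimal offline schedule with movement cost $M$ and delay cost $D$, so $\mathrm{OPT}=M+D$.

**Work functions.** The initial work function is $w_0(X)=d(X_0,X)$. A classical request at $v$ turns a work function $w$ into
$$(w\wedge v)(X)=\min_{x\in X}\big[w(X-x+v)+d(x,v)\big].$$
Work functions satisfy $|w(X)-w(Y)|\le d(X,Y)$. Moreover, $w\le w\wedge v$, with equality on configurations containing $v$. We call the extended cost
$$g_w(v)=\max_X\big[(w\wedge v)(X)-w(X)\big]$$
the *price* of $v$. Besides these basic facts, the upper bound uses one known result.

**Lemma 2.1** (Duality lemma [11]; see also [6]). *Let $w$ be a work function, and let the configuration $A$ minimize $w(X)-\sum_{x\in X}d(v,x)$. Then $A$ minimizes $(w\wedge v)(X)-\sum_{x\in X}d(v,x)$ and maximizes $(w\wedge v)(X)-w(X)$.*

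**Lemma 2.2** (Properties of prices). *For every work function $w$, configuration $X$ and points $u,v$:*

1. $(w\wedge v)(X)-w(X)\le 2d(v,X)$;
2. $|g_w(u)-g_w(v)|\le 2d(u,v)$;
3. $g_{w\wedge v}(v)=0$.

*Proof.* For item 1, take $x\in X$ nearest to $v$ and use $w(X-x+v)\le w(X)+d(x,v)$. For item 2, replacing $v$ by $u$ in the definition of $w\wedge v$ changes each of the two summands by at most $d(u,v)$. For item 3, note that $w\wedge v$ depends only on the values of $w$ on configurations containing $v$. These values are unchanged by a request at $v$, so $(w\wedge v)\wedge v=w\wedge v$. ∎

**Service with deadlines.** In this variant, waiting is free, but each request must be served by its deadline. A nonclairvoyant algorithm learns a deadline only when that time is reached.

**Timing convention.** As in [15], simultaneous events are ordered as follows: arrivals, offline moves, online actions, expiry of deadlines. All events are thus linearly ordered, and a *moment* is a position in this order.

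## 3 An upper bound for service with delay

### 3.1 The algorithm

The algorithm has a parameter $\rho\ge1$, which we choose at the end. Its servers rest in a *base configuration* $X$, and it serves requests by round trips from $X$.

**The base configuration.** The algorithm simulates a classical $k$-server instance whose requests it selects itself. We call these requests *reports*. Let $w$ be the current work function of this instance, and write $g=g_w$. Initially, $w=w_0$ and $X=X_0$. To report a point $q$, the algorithm sets $w'=w\wedge q$ and moves to a configuration $X'$ that minimizes
$$w'(X')+\tfrac12 d(X,X').$$

**Lemma 3.1.** *The base configuration satisfies $d(v,X)\le2g(v)$ for all $v$. Its total movement is at most twice the sum of the prices of the reported points, each taken just before its report.*

*Proof.* We first claim that $w(Z)\ge w(X)-\frac12d(X,Z)$ for all $Z$. This holds initially. After a report, it holds for $w'$ and $X'$ because
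$$w'(X')+\tfrac12d(X,X')\le w'(Z)+\tfrac12d(X,Z)\le w'(Z)+\tfrac12d(X,X')+\tfrac12d(X',Z).$$
Taking $Z=X-x+v$ gives $(w\wedge v)(X)\ge w(X)+\frac12d(v,X)$, which proves the first statement.

For the second, compare $X'$ with the option of staying at $X$:
$$\tfrac12d(X,X')\le w'(X)-w'(X')\le g(q)+w(X)-w'(X').$$
The work function terms telescope to a nonpositive value, since $w_0(X_0)=0$. ∎

**Levels and pieces.** A point $v$ with a pending request is not in $X$. Lemmas 2.2 and 3.1 therefore give $\delta/2\le g(v)\le2\operatorname{diam}(V)$. The current *level* of $v$ is the integer $j$ with $2^j\le g(v)<2^{j+1}$. Only the finitely many levels with $\delta/4<2^j\le2\operatorname{diam}(V)$ can occur. For each of them, we fix a partition of $V$ into *pieces*. Pieces of different levels count as different, even if they are equal as sets.

**Lemma 3.2** (Pieces). *The partitions can be chosen, with every piece labeled* isolated *or* split*, so that:*

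1. *Every piece of level $j$ has a closed tour of length at most $2^j/8$, and hence diameter at most $2^j/16$.*
2. *An isolated piece of level $j$ has distance more than $2^j/\rho$ from all other points.*
3. *The number $N$ of split pieces over all levels is at most $96n/\rho$. If $\rho\ge4\Delta$, then $N=0$.*

*Proof.* Fix a minimum spanning tree. For level $j$, delete its edges longer than $2^j/\rho$. No edge on the tree path between $u$ and $v$ is longer than $d(u,v)$. Hence different components are more than $2^j/\rho$ apart.

Consider a component of total edge length $\lambda$. It has a closed tour of length at most $2\lambda$. If $\lambda\le2^j/16$, the component becomes an isolated piece. Otherwise, cut the tour into half-open segments of length $2^j/16$. The points of each nonempty segment form a split piece, whose tour follows the segment and returns. This creates at most $32\lambda/2^j+1\le48\lambda/2^j$ pieces.

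A tree edge of length $\ell$ survives only on levels with $2^j\ge\rho\ell$. It therefore contributes at most $\sum_{j:\,2^j\ge\rho\ell}48\ell/2^j\le96/\rho$ to $N$. If $\rho\ge4\Delta$, then $2^j/\rho<\delta$ on every level, and all components are single points. ∎

**Counters.** Each piece $P$ keeps a *deposit* $\mu_P(v)$, initially zero, for each $v\in P$. We write $\mu_P(A)=\sum_{v\in A}\mu_P(v)$ and call $\mu_P(P)$ the *counter* of $P$. While a request at $v$ is pending, its delay flows into $\mu_P(v)$, where $P$ is the piece containing $v$ on the current level of $v$.

A piece of level $j$ is *active* if it contains a point of level $j$ with a pending request. It is *full* if its counter equals $2^j$. The next lemma, a form of the folklore gas station lemma, lets one point represent all the delay in a full piece.

**Lemma 3.3.** *A full piece $P$ of level $j$ has a* center *$q\in P$ such that*
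$$\mu_P(\{v\in P:d(q,v)\le\ell\})\ge\ell\qquad\text{for all }0\le\ell\le2^j.$$

*Proof.* Let $p_1,\dots,p_m$ be the tour of $P$, and let $e_i$ be the distance from $p_i$ to its cyclic successor. The numbers $\mu_P(p_i)-e_i$ have a nonnegative sum. Rotate the tour so that it starts right after a smallest prefix sum. Then all prefix sums are nonnegative. Set $q=p_1$.

Given $\ell$, let $a\le m$ be maximal with $e_1+\dots+e_{a-1}\le\ell$. The points $p_1,\dots,p_a$ are within distance $\ell$ of $q$. Their deposits total $2^j$ if $a=m$, and at least $e_1+\dots+e_a>\ell$ otherwise. ∎

**Payments.** As soon as a piece $P$ of level $j$ is active and full, the algorithm makes a *payment* of *size* $2^j$. Its *window* begins right after the previous payment of $P$, or at the start of the execution if there is none. The window ends with the payment and includes it. A payment consists of three steps.

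1. Choose a center $q$. Send the nearest server to $q$, around the tour of $P$, and back.
2. Call the payment *blocked* if its window contains an earlier reported payment, of some level $j'$ and with some center $q'$, such that
$$d(q,q')\le 2^{\max\{j,j'\}}/16.$$
If the payment is not blocked, report $q$.
3. Reset the deposits of $P$ to zero.

Simultaneous payments are made one at a time, and levels are updated in between. The algorithm is nonclairvoyant, since it only uses delay that has already accrued.

An active piece contains a point with price in $[2^j,2^{j+1})$. By Lemmas 2.2 and 3.2, just before a payment of $P$ we thus have
$$\tfrac78\,2^j\le g(v)\le\tfrac{17}8\,2^j\qquad\text{for all }v\in P.\tag{1}$$

Only active pieces receive deposits, so a counter of level $j$ never exceeds $2^j$. Every payment serves a request, so there are finitely many payments. The total delay is therefore finite, and every request is eventually served.

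Let $S$ be the total size of all payments, and let $R$ be the sum of the counters at the end.

**Observation 3.4.** $\mathrm{ALG}\le14S+R$.

*Proof.* The total delay is $S+R$. By (1) and Lemma 3.1, a payment of size $2^j$ costs at most $\frac{17}2 2^j$ for the round trip, $\frac18 2^j$ for the tour, and an amortized $\frac{17}4 2^j$ for moving the base configuration. ∎

### 3.2 Upper bounds for the competitive ratio

We first show that the simulated instance is cheap. We then bound the variation of the prices, and use this bound to charge the payments in three cases.

**Payment windows.**

**Lemma 3.5** (Properties of payment windows). *Consider a payment of a piece $P$.*

1. *Its window is disjoint from the other windows of $P$.*
2. *Every request that contributed to its counter arrived during the window.*
3. *If OPT has no server in $A\subseteq P$ at any moment of the window, then OPT also incurs the delay that makes up $\mu_P(A)$. No portion of delay belongs to two payments.*

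*Proof.* Item 1 holds by definition. The previous payment of $P$ reset the deposits and served all requests in $P$, which gives item 2. In item 3, the contributing requests at points of $A$ arrive during the window, so they are still pending for OPT at its end. Each portion of delay is deposited once, and is erased by the payment that uses it. ∎

**The reported instance.** Let $q_1,\dots,q_T$ be the reported points, and let $w_0,\dots,w_T$ be the resulting work functions. Set $W=w_T(X_0)$. Since $w_T(Z)\le W+d(X_0,Z)$ for all $Z$, we have
$$w_0\le w_1\le\dots\le w_T\le w_0+W.\tag{2}$$

**Lemma 3.6** (Reports are cheap). $W\le138\cdot\mathrm{OPT}$.

*Proof.* Let the $i$-th report come from a piece $P_i$ of level $j_i$. Let $Y_i$ be the configuration of OPT at that moment, and let $Y_0=X_0$. Define
$$r_i=2^{j_i}/32,\qquad \ell_i=\tfrac12\min\{r_i,\,d(q_i,Y_i)\}.$$
By (1) and Lemma 2.2,
$$w_i(Y_i)-w_{i-1}(Y_i)\le\min\{68r_i,\,2d(q_i,Y_i)\}\le136\,\ell_i.$$
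Also, $w_{i-1}(Y_i)\le w_{i-1}(Y_{i-1})+d(Y_{i-1},Y_i)$. Summing over $i$ and returning from $Y_T$ to $X_0$ gives $W\le2M+136\sum_i\ell_i$. It remains to prove $\sum_i\ell_i\le M+D$.

Let $A_i=\{v\in P_i:d(q_i,v)\le\ell_i\}$. Suppose that OPT has no server in $A_i$ during the window. By Lemmas 3.3 and 3.5, we can then charge $\ell_i$ to offline delay, and no delay is charged twice.

Otherwise, some offline server is in $A_i$ during the window. Consider the function $f(v)=\min\{r_i,d(q_i,v)\}$ at the position of this server. It is at most $\ell_i$ at that moment, and at least $2\ell_i$ at the payment. A move increases $f$ by at most its length, and only if it starts in the open ball $B_i$ of radius $r_i$ around $q_i$. We can therefore charge $\ell_i$ to offline moves that lie in the window and start in $B_i$.

Suppose that a move lies in the windows of two reports $i<i'$. Then report $i$ lies in the window of report $i'$. Since the latter was not blocked,
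$$d(q_i,q_{i'})>2^{\max\{j_i,j_{i'}\}}/16\ge r_i+r_{i'}.$$
Thus $B_i$ and $B_{i'}$ are disjoint, and no move is charged twice. ∎

**The price potential.** An *observer* is a token that moves finitely often through $V$ during the execution. We will use the offline servers and stationary tokens as observers. The *trace* of an observer is the sequence of prices at its position. It takes one step for each report and one for each move of the observer. The *variation* of the trace is the sum of the absolute changes over all steps.

**Lemma 3.7** (Variation of prices). *If an observer travels a total distance $L$, its trace has variation at most $2W+(4k+6)L$.*

*Proof.* Define
$$\Psi_w(v)=\min_Z\Big[w(Z)-\sum_{z\in Z}d(v,z)\Big],\qquad\Phi_w(v)=\Psi_{w\wedge v}(v)+\Psi_w(v).$$
Lemma 2.1 gives
$$g_w(v)=\Psi_{w\wedge v}(v)-\Psi_w(v).\tag{3}$$
The function $\Psi_w$ is $k$-Lipschitz in $v$. Hence $\Phi_w=2\Psi_w+g_w$ is $(2k+2)$-Lipschitz.

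If $w\le w'\le w+c$ for a constant $c$, then $w\wedge v\le w'\wedge v\le(w\wedge v)+c$. Consequently, both terms in (3) are nondecreasing over the reports. By (2), each of them grows by at most $W$ in total at any fixed point.

We track $\Phi$ at the position of the observer. At a report, both terms in (3) weakly increase, so the absolute change of the price is at most the change of $\Phi$. At a move of length $\ell$, the price changes by at most $2\ell$, and $\Phi$ drops by at most $(2k+2)\ell$. The absolute change of the price is then at most the change of $\Phi$ plus $(2k+4)\ell$.

If the observer starts at $y$ and ends at $y'$, the variation is thus at most
$$\Phi_{w_T}(y')-\Phi_{w_0}(y)+(2k+4)L\le\Phi_{w_T}(y)-\Phi_{w_0}(y)+(4k+6)L\le2W+(4k+6)L.\qquad∎$$

An observer *attends* a payment of $P$ if it stays in $P$ throughout the window. The next lemma shows that the variation pays for all attended payments, including the blocked ones.

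**Lemma 3.8** (Attended payments). *If an observer travels a total distance $L$, the payments it attends have total size at most $16W+(32k+48)L$.*

*Proof.* For $b\in\mathbb Z$, define the *band* $I_b=[2^b/4,\,2^b/2]$. Consider an attended payment of level $j$ with center $q$. We claim that, within its window, the trace crosses some band $I_b$ with $b\ge j$, in either direction.

The window contains a report of some level $j'$ and center $q'$ with $d(q,q')\le2^b/16$, where $b=\max\{j,j'\}$. This is the blocking report if the payment is blocked, and the payment's own report otherwise. Throughout the window, the observer is within distance $2^j/16+2^b/16\le2^b/8$ of $q'$.

Right after this report, $g(q')=0$, so the trace is at most $2^b/4$ by Lemma 2.2. If $b=j$, then by (1) the trace is at least $\frac78 2^b$ just before the attended payment. If $b=j'>j$, then $g(q')\ge\frac78 2^b$ just before the report of $q'$, so the trace is at least $\frac58 2^b$ at that moment. This proves the claim.

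Let $\mathrm{Var}$ be the variation of the trace, and let $\mathrm{Var}_b$ be its variation after clamping all values to $I_b$. The bands have disjoint interiors, so $\sum_b\mathrm{Var}_b\le\mathrm{Var}$.

Attended payments of one level have pairwise disjoint windows. For the same piece, this is Lemma 3.5. For different pieces, it holds because the observer cannot be in both at once. Hence at most $4\,\mathrm{Var}_b/2^b$ attended payments of level $j$ contain a crossing of $I_b$. The total size is therefore at most
$$\sum_b\sum_{j\le b}2^j\cdot\frac{4\,\mathrm{Var}_b}{2^b}\le8\,\mathrm{Var},$$
and Lemma 3.7 completes the proof. ∎

**Charging the payments.**

**Lemma 3.9** (Payment accounting). $S\le16(k+N)W+(32k+48+4\rho)M+D$.

*Proof.* A stationary observer in a split piece attends all payments of that piece. By Lemma 3.8, the payments of split pieces have total size at most $16NW$.

Now consider a payment of an isolated piece $P$ of level $j$. There are three cases.

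*Case 1: Some offline server stays in $P$ throughout the window.* This server attends the payment. Applying Lemma 3.8 to each of the $k$ offline servers bounds the total size of such payments by $16kW+(32k+48)M$.

*Case 2: Some offline server is in $P$ during the window, but none stays throughout.* Then an offline move in the window enters or leaves $P$, and we charge the payment to it. By Lemma 3.2, its length $\ell$ satisfies $2^j<\rho\ell$. On each level, a move enters or leaves at most two pieces, and lies in at most one window of each. It is thus charged at most $2\sum_{j:\,2^j<\rho\ell}2^j\le4\rho\ell$. Such payments have total size at most $4\rho M$.

*Case 3: No offline server is in $P$ during the window.* By Lemma 3.5, OPT incurs the delay $\mu_P(P)=2^j$. Such payments have total size at most $D$. ∎

It remains to bound the delay that never led to a payment.

**Lemma 3.10.** $R\le(N+2k)(W+2M)+2\rho M$.

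*Proof.* Consider a piece of level $j$ with a positive final counter. This counter is at most $2^j$. The piece contains a requested point $v$ that had level $j$ under some work function $w=w_i$. OPT visits $v$, so $d(v,X_0)\le M$. By Lemma 2.2 and (2), every configuration $Z$ satisfies
$$(w\wedge v)(Z)\le(w\wedge v)(X_0)+d(X_0,Z)\le W+2M+w(Z).$$
Hence $2^j\le g_w(v)\le W+2M$.

Split pieces therefore contribute at most $N(W+2M)$. On each level, at most $k$ pieces contain a point of $X_0$, so these contribute at most $2k(W+2M)$ over all levels. Every remaining piece is isolated and is entered by an offline move of length more than $2^j/\rho$. A move enters at most one piece per level, so these pieces contribute at most $2\rho M$. ∎

**Competitive guarantees.**

*Proof of Theorem 1.1.* Observation 3.4 and Lemmas 3.6, 3.9 and 3.10 give
$$\mathrm{ALG}\le O(k+\rho+N)\cdot\mathrm{OPT}.$$
If $\sqrt n\le\Delta$, choose $\rho=\sqrt n$, so that $N\le96\sqrt n$. Otherwise, choose $\rho=4\Delta$, so that $N=0$. ∎

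## 4 An upper bound for service with deadlines

**The deadline-triggered algorithm.** We keep the base configuration, the pieces and the payments, and change only the deposits. When a pending request at $v$ reaches its deadline, let $j$ be the level of $v$, and let $P$ be the piece of level $j$ containing $v$. The algorithm sets $\mu_P(v)=2^j$. The piece is then active and full, so it pays at once, with center $v$. This serves the request in time. Simultaneous deadlines are handled one after another.

**Theorem 4.1.** *On every metric space with $n>k$ points and aspect ratio $\Delta$, the deadline-triggered algorithm, with $\rho$ chosen as above, is strictly $O(k+\min\{\sqrt n,\Delta\})$-competitive.*

*Proof.* The triggering request of a payment arrives during its window, since the previous payment of the piece would otherwise have served it. OPT serves this request between its arrival and its deadline. By the timing convention, it does so within the window. Hence, if OPT has no server in $A\subseteq P$ during the window, then $v\notin A$ and $\mu_P(A)=0$.

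Lemma 3.5 therefore holds with $D=0$. Lemmas 3.6 and 3.9 refer to offline delay only through Lemma 3.5, so they remain valid. Since $R=0$, we obtain $\mathrm{ALG}\le14S=O(k+\rho+N)\cdot\mathrm{OPT}$. ∎

## 5 A matching lower bound

We adapt the single-server star constructions of [1, 13] to $k$ servers. The argument covers randomized algorithms against an oblivious adversary, and allows an additive constant.

### 5.1 The adversary

Assume that $h=n-k\ge16$, and let $s=\lfloor\min\{\sqrt h,\Delta\}\rfloor$. Then $1\le s\le h/4$. The metric has $k$ *heavy* points of weight $s$ and $h$ *light* points of weight $1$. The distance between two points is the sum of their weights, so the aspect ratio is at most $s$. The servers start on the heavy points.

We treat both variants at once. A request *becomes urgent* at time $t$ if its delay is zero until $t$ and then grows at rate $4s$, or if its deadline is $t+\frac14$. Failing to serve it by time $t+\frac14$ costs $s$ or is infeasible.

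The input has $K$ *rounds*, each consisting of $s$ *steps* of unit length. At the start of a round, the adversary releases one request at every light point. It secretly draws a uniformly random sequence $v_1,\dots,v_s$ of distinct light points. If step $i$ starts at time $t$, then:

1. At time $t$, this round's request at $v_i$ becomes urgent.
2. At time $t+\frac12$, each heavy point receives a request that becomes urgent immediately.

All other requests become urgent at time $Ks$.

### 5.2 Cost analysis

**Lemma 5.1.** $\mathrm{OPT}\le4sK+2s+2h$.

*Proof.* At the start of each round, one server visits $v_1,\dots,v_s$ and returns, at cost $4s$. At time $Ks$, it visits all light points and returns, at cost $2s+2h$. No delay is incurred. ∎

**Lemma 5.2.** *Every nonclairvoyant algorithm has expected cost at least $s^2/6$ in each round.*

*Proof.* By averaging over its random choices, we may assume that the algorithm is deterministic. Fix a round. Let $C$ be the cost incurred during it, and let $U$ be the number of light points that hold a server at some moment of it.

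If a heavy point is empty at some moment in the first quarter of a step, it costs at least $s$ during that step. Indeed, the algorithm either moves a server onto it or pays delay for its request.

This gives $C\ge U$. If $x$ servers start the round on light points, then at least $x$ heavy points are empty, and each costs at least $s\ge1$. Every other visited light point needs a move that ends there.

Call step $i$ *forced* if $v_i$ was not visited in this round before the step starts. In the first quarter of a forced step, the algorithm either pays delay $s$ or has a server at $v_i$, which leaves a heavy point empty. Each forced step thus costs at least $s$.

Given everything before step $i$, the point $v_i$ is uniform among the $h-i+1$ points not yet drawn. If at most $h/4$ light points have been visited so far, the step is forced with probability at least $1/2$. With $p=\Pr[U>h/4]$, we obtain
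$$\mathbb E[C]\ge\max\Big\{\frac{ph}4,\ \frac{(1-p)s^2}2\Big\}\ge\frac{s^2}6.\qquad∎$$

Letting $K\to\infty$ in the two lemmas gives the following bound.

**Proposition 5.3.** *On this metric, every randomized nonclairvoyant algorithm has competitive ratio at least $s/24$.*

*Proof of Theorem 1.2.* If $k\ge\frac16\min\{\sqrt n,\Delta\}$, take the uniform metric. There, deterministic algorithms have ratio at least $k$ for deadlines [17] and at least $2k+1$ for delay [12]. Otherwise, $n>36k^2$, so $h\ge\max\{16,n/2\}$. Then $s=\Omega(k+\min\{\sqrt n,\Delta\})$, and Proposition 5.3 applies. ∎

## 6 Discussion and future work

The deterministic nonclairvoyant ratio is now known up to a constant factor, in terms of $k$, $n$ and $\Delta$. We have not tried to optimize this factor.

By Proposition 5.3, randomization cannot improve the order of the ratio when $k=O(\min\{\sqrt n,\Delta\})$. For larger $k$, the randomized ratio remains open. The linear dependence on $k$ in Lemma 3.9 comes only from Case 1, where an offline server stays in the piece. A randomized notion of price with smaller variation might yield $O(\sqrt n)$ for all $k$.

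Our pieces are computed from the whole metric in advance. Building them online could give a bound in terms of the number of requested points, which would also apply to infinite metric spaces.
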